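\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{\bf A Sharp Penrose Inequality for Charged Rotating\\
Toroidal Black Holes in AdS Space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a space-time Penrose inequality that includes the electric charge and
all the angular momenta, for asymptotically anti--de Sitter initial data with
toroidal symmetry in every dimension $d\ge4$. Equality holds exactly for slices
of the charged rotating solutions of Lemos and Awad. The data need not be
stationary, maximal or isotropic. They may contain gravitational and
electromagnetic waves of any amplitude, and uncharged matter that obeys the
dominant energy condition and carries angular momentum. The proof uses a new
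quasi-local mass, the Hawking mass minimized over boosts along the torus, whose
radial derivative is a sum of non-negative terms. We deduce sharp entropy and
extremality bounds, and a nonlinear stability estimate in the symmetry class.
\end{abstract}

\section{Introduction}

Black holes with flat horizons in anti--de Sitter (AdS) space describe the
thermal states of strongly coupled field theories \cite{adscft}. Lemos and
Zanchin found charged rotating examples in four dimensions \cite{lemos}. Awad
\cite{awad} extended them to all dimensions and computed their mass, angular
momenta and entropy. The resulting mass formula and its local thermodynamic
stability were studied in \cite{deh}. These results compare members of the family
with one another. If the solutions are the equilibrium states of the boundary
theory, they should also have more entropy than any configuration out of
equilibrium with the same conserved charges. In the bulk this is a Penrose
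inequality \cite{penrose}. AdS versions have been proposed and motivated in
\cite{gpp,itkin,eh}; in particular, Itkin and Oz \cite{itkin} conjectured the
charged, non-rotating inequality for flat horizons.

In spherical symmetry the inequality follows from the monotonicity of the Hawking
mass \cite{hayward}, and this extends to charged AdS data in all dimensions
\cite{kmm}. Static planar black holes were treated in \cite{xiao}. Dunn and
Warnick \cite{dunn} used a monotone Hawking mass to prove the stability of the
neutral, non-rotating toroidal black hole in four dimensions under small
symmetric perturbations. Recent preprints \cite{oai} treat three-dimensional data
with no symmetry, both in the charged asymptotically flat case and in the maximal
asymptotically hyperbolic case with spherical infinity. None of these bounds
contains the angular momentum. The closest work to ours is that of Khuri and
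Kunduri \cite{kk}, who prove a space-time inequality for data of cohomogeneity
one under $SU(N)$. Their data may rotate, but their bound is that of
Schwarzschild--AdS and is saturated only without rotation. A Penrose-type
inequality with charge and angular momentum is known for axisymmetric,
asymptotically flat data in four dimensions \cite{ksw}. We know of no published
sharp inequality with both charge and rotation in AdS for $d\ge4$.

In this paper we prove such an inequality, together with its equality case, for
data invariant under the translations of the torus $T^{d-2}$. Awad's mass formula
thereby becomes the exact lower bound for the mass on an infinite-dimensional
space of time-dependent configurations. The difficulty is that rotation shears
the tori, so the ordinary Hawking mass is not constant on the solutions that
should saturate the bound. We overcome this by boosting each torus along itself
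and choosing the boost that minimizes the mass.

Section 2 recalls the solutions and states the inequality. Section 3 introduces
the quasi-local mass, proves the inequality and settles the case of equality.
Section 4 gives the physical consequences, and Section 5 contains some final
remarks.

\section{Charged Rotating Black Holes and the Inequality}

We set the AdS radius to one and write
\begin{equation}
n=d-2\ge2,\qquad p=\frac{n+1}{2n}<1 .
\end{equation}
The Einstein--Maxwell action is
\begin{equation}
I=\frac1{16\pi G_d}\int d^dx\sqrt{-g}\,
\big(R+n(n+1)-F_{\mu\nu}F^{\mu\nu}\big),
\end{equation}
to which we may add uncharged matter. Let $y^i$ be Cartesian coordinates on a
flat torus $T^n$ of volume $\omega$. The solutions of \cite{lemos,awad} can be
written as
\begin{equation}\label{sol}
\begin{split}
g&=\frac{dr^2}{f}+r^2(-dt^2+dy\cdot dy)+(r^2-f)(\Xi\,dt-a\cdot dy)^2,\\
F&=\sqrt{\frac{n(n-1)}2}\,\frac q{r^n}\,dr\wedge(\Xi\,dt-a\cdot dy),
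\qquad f=r^2-\frac m{r^{n-1}}+\frac{q^2}{r^{2n-2}},
\end{split}
\end{equation}
with $\Xi=\sqrt{1+|a|^2}$. They are locally boosts of the static solution, so any
$a\in\mathbb R^n$ is allowed. The horizon is at the largest root $r_+>0$ of $f$.

Consider now general initial data on $[0,\infty)\times T^n$, smooth up to the
boundary and invariant under the translations of $T^n$. With $s$ the distance
from the boundary, the spatial metric is
\begin{equation}
\gamma=ds^2+G_{ij}(s)\,dy^idy^j,\qquad A=\sqrt{\det G}.
\end{equation}
A prime denotes $d/ds$. Indices along the torus are raised and contracted with
$G$. Let $\mathbf n$ be the future unit normal, $K_{ab}=\nabla_a\mathbf n_b$ the
extrinsic curvature, and $E_a=F_{a\mu}\mathbf n^\mu$ the electric field. We put
\begin{equation}
\chi_{ij}=\tfrac12G_{ij}',\qquad k_{ij}=K_{ij},\qquad
\zeta_i=K_{si},\qquad B_i=F_{si}.
\end{equation}
The null second fundamental forms and expansions of the tori are
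\begin{equation}
\chi_\pm=\chi\pm k,\qquad\theta_\pm=\tr\chi_\pm,\qquad
\Theta=\sqrt{\theta_+\theta_-}.
\end{equation}
We make three assumptions.

\medskip\noindent
{\bf (i) Constraints.} There is no magnetic flux through the torus, $F_{ij}=0$,
and
\begin{equation}\label{constr}
\begin{split}
&R_\gamma+(\tr K)^2-|K|^2+n(n+1)=2\big(|E|^2+|B|^2+\rho\big),\\
&\nabla^b(K_{ab}-\gamma_{ab}\tr K)=-2F_{ab}E^b+j_a,\qquad \nabla_aE^a=0 .
\end{split}
\end{equation}
The matter obeys the dominant energy condition $\rho\ge|j|$. By Gauss's law,
$Q=AE^s$ is constant.

\medskip\noindent
{\bf (ii) Horizon.} The boundary is an outermost future or past apparent horizon:
$\theta_+>0$ and $\theta_->0$ for $s>0$, and $\theta_+\theta_-=0$ at $s=0$. We
write $A_0=A(0)$.

\medskip\noindent
{\bf (iii) Asymptotics.} As $s\to\infty$ we have $A\to\infty$ and
$A^{-2/n}G_{ij}\to\delta_{ij}$, and the following limits exist:
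\begin{equation}\label{charges}
M=\lim A^{2p}\Big(n-\frac{\Theta^2}n\Big),\qquad J_i=-2\lim A\,\zeta_i .
\end{equation}

\medskip
With the usual fall-off, $\omega M/16\pi G_d$ and $\omega J_i/16\pi G_d$ are the
Brown--York mass and angular momenta with the AdS counterterm \cite{by}, as used
in \cite{awad}. The horizon entropy is $\omega A_0/4G_d$. The norm $|J|$ and the
products of constant vectors such as $v\cdot J$ refer to $\delta_{ij}$. Define
\begin{equation}\label{M0}
M_0(A,Q)=nA^{2p}+\frac{2Q^2}{n-1}A^{2p-2},\qquad
A_{\rm ext}=\sqrt{\frac2{n(n+1)}}\,|Q| .
\end{equation}
The function $M_0$ is the mass of the static solution. It is strictly increasing
in $A$ for $A\ge A_{\rm ext}$.

\medskip\noindent
{\bf Theorem.} {\it Under assumptions (i)--(iii), $A_0\ge A_{\rm ext}$ and
\begin{equation}\label{main}
M\ \ge\ \max_{0\le v<1}\Big[\,v\,|J|+(1-v^2)^{\frac{d-1}{2(d-2)}}\,M_0(A_0,Q)\Big].
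\end{equation}
The right-hand side is the mass of the solution \eqref{sol} with horizon area
$A_0$, charge $Q$ and angular momenta $J$. Equality holds if and only if the data
on $s>0$ are induced on a hypersurface in the exterior of that solution, which
may be extremal.}

\medskip
The term $v=0$ is the inequality of \cite{itkin}. The bound \eqref{main} is
strictly stronger whenever $J\ne0$.

Let us first identify the right-hand side. Put $v=|a|/\Xi$. The slices $t=$ const
of \eqref{sol} have $ds=dr/\sqrt f$. Their lapse is
$r\sqrt f/(\Xi\sqrt{r^2-v^2f})$, and their shift, along $a$, is
$-v(r^2-f)/(r^2-v^2f)$. It follows that $k_{ij}=0$, $E_i=0$ and
\begin{equation}\label{slice}
G=r^2\delta+(r^2-f)\,a\otimes a,\qquad
|\zeta|=\sqrt f\,\partial_r\operatorname{artanh}u,\qquad B=\frac{Q\,w}A .
\end{equation}
Here $u=v\sqrt f/r$, the covector $\zeta$ points opposite to $a$, and $w$ has
length $u$ and points along $\zeta$. From these we recover the charges of
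\cite{awad},
\begin{equation}\label{awadcharges}
M=\big[(n+1)\Xi^2-1\big]m,\quad J=(n+1)\,\Xi\,m\,a,\quad
Q=\sqrt{\tfrac{n(n-1)}2}\,\Xi\,q,\quad A_0=\Xi\,r_+^n .
\end{equation}
The equation $f(r_+)=0$ becomes $M_0(A_0,Q)=nm\,\Xi^{2p}$, and the condition
$df/dr\ge0$ at $r_+$ becomes $A_0\ge A_{\rm ext}$.

The bracket in \eqref{main} is strictly concave in $v$. Its maximum is at the
unique root of
\[
|J|=2p\,M_0\,v\,(1-v^2)^{p-1}.
\]
With $\Xi=(1-v^2)^{-1/2}$ and $m=M_0/(n\,\Xi^{2p})$, this is the relation for $J$
in \eqref{awadcharges}. The maximum value is then
$v|J|+nm=[(n+1)\Xi^2-1]m$, as claimed. The quantities $G$, $\Theta$ and $\zeta$
depend only on the torus and not on the invariant slice through it. Hence every
invariant slice of the exterior of \eqref{sol} that satisfies (ii) and (iii)
saturates \eqref{main}.

\section{The Quasi-local Mass and its Properties}

For a vector $w$ tangent to the torus, with $|w|<1$, let
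\begin{equation}
\bar A=\frac A{\sqrt{1-|w|^2}},\qquad h=\Theta+\zeta\cdot w .
\end{equation}
We define
\begin{equation}\label{mass}
\cH(s,w)=M_0(\bar A,Q)-\frac1n\,\bar A^{2p}h^2,\qquad
\mu(s)=\inf_{|w|<1}\cH(s,w).
\end{equation}
At $w=0$, $\cH$ is the usual charged Hawking mass. The quantity $\bar A$ is the
area of the torus in the metric $G+w\otimes w/(1-|w|^2)$. This metric is suggested
by the generalized Jang deformation of Bray and Khuri \cite{bk}, applied to a
graph that is tilted along the torus. The infimum replaces their coupled
differential equations. We shall show that $\mu$ starts at $M_0(A_0,Q)$,
increases outwards, and is bounded above by the charges at infinity.

We need the constraints in null form. Write $H=\tr\chi=A'/A$ and $\tau=\tr k$.
Then
\begin{align*}
R_\gamma&=-2H'-H^2-|\chi|^2,\\
(\tr K)^2-|K|^2&=2K_{ss}\tau+\tau^2-|k|^2-2|\zeta|^2 .
\end{align*}
The radial and tangential momentum constraints are
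\begin{align}
\tau'&=HK_{ss}-\chi\cdot k+2B_iE^i-j_s,\label{rad}\\
(A\zeta_i)'&=2QB_i+A\,j_i .\label{tan}
\end{align}
Solve the Hamiltonian constraint for $H'$, and add or subtract \eqref{rad}. With
$(b_\pm)_i=B_i\mp E_i$ the result is
\begin{equation}\label{theta}
\theta_\pm'=\pm K_{ss}\theta_\pm-\tfrac12\Theta^2-\tfrac12|\chi_\pm|^2-|\zeta|^2
+\tfrac12n(n+1)-\frac{Q^2}{A^2}-|b_\pm|^2-(\rho\pm j_s).
\end{equation}

\subsection{The horizon}

By (ii), one expansion vanishes at $s=0$ and has a non-negative derivative there.
Equation \eqref{theta} then gives
\begin{equation}\label{stab}
|\zeta|^2+\frac{Q^2}{A_0^2}\le\frac{n(n+1)}2\qquad\text{at }s=0 .
\end{equation}
In particular $A_0\ge A_{\rm ext}$.

Let $u=|w|$ and $z=2Q^2/((n-1)A_0^2)$. Since $\Theta(0)=0$,
\[
\cH(0,w)\ge A_0^{2p}(1-u^2)^{-p}\Big[n+z-u^2\Big(z+\frac{|\zeta|^2}n\Big)\Big].
\]
Inequality \eqref{stab} is equivalent to $z+|\zeta|^2/n\le p\,(n+z)$. The bracket
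is therefore at least $(n+z)(1-pu^2)$, which is at least $(n+z)(1-u^2)^p$ because
$p<1$. Thus $\cH(0,w)\ge A_0^{2p}(n+z)=\cH(0,0)$, and
\begin{equation}\label{mu0}
\mu(0)=M_0(A_0,Q).
\end{equation}

\subsection{Monotonicity}

We first work on an interval $[0,s_1)$ on which
\begin{equation}\label{open}
\Theta+|\zeta|<n .
\end{equation}
This holds at $s=0$ by \eqref{stab}, since $n(n+1)/2<n^2$. On such an interval
$\cH\to+\infty$ as $|w|\to1$, locally uniformly in $s$. The infimum in
\eqref{mass} is therefore attained, and $\mu$ is continuous on $[0,s_1)$ and
locally Lipschitz on $(0,s_1)$.

Fix $s>0$ at which $\mu$ is differentiable, and let $w$ be any minimizer. At fixed
$|w|$ the minimum is where $h^2$ is largest. Since $\Theta>0$, either $\zeta=0$ or
$w$ is a non-negative multiple of $\zeta$. Hence
\begin{equation}\label{par}
h>0,\qquad \zeta\cdot w=|\zeta|\,|w|,
\end{equation}
and $\zeta\otimes w$ is symmetric. The differential of $\cH$ is
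\begin{equation}\label{dH}
d\cH=\frac{\bar A^{2p}}n\big(Z\,d\log\bar A-2h\,dh\big),\qquad
Z=n(n+1)-\frac{2Q^2}{\bar A^2}-\frac{n+1}n\,h^2 .
\end{equation}
Stationarity in $w$ gives $Zw=2h(1-|w|^2)\zeta$. Contracting with $\zeta$ and
using $\Theta=h-\zeta\cdot w$, we find
\begin{equation}\label{crit}
Z\,\Theta=h\big[Z-2(1-|w|^2)|\zeta|^2\big].
\end{equation}

Write $\theta_\pm=\Theta e^{\pm\alpha}$, and set
$\hat\chi_\pm=e^{\mp\alpha}\chi_\pm$ and $\hat b_\pm=e^{\mp\alpha}b_\pm$. For any
pair $X_\pm$ let
\[
\langle X\rangle=\tfrac12\big(e^{\alpha}X_++e^{-\alpha}X_-\big).
\]
Then $\tr\hat\chi_\pm=\Theta$, $\langle\hat\chi\rangle=\chi$,
$\langle\hat b\rangle=B$ and $H=\langle\Theta\rangle$. In the combination
$2\Theta'=e^{-\alpha}\theta_+'+e^{\alpha}\theta_-'$ the terms in $K_{ss}$ cancel,
and \eqref{theta} gives
\begin{equation}\label{Th}
-2\Theta'=\Big\langle\Theta^2+2|\zeta|^2-n(n+1)+\frac{2Q^2}{A^2}
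+|\hat\chi|^2+2|\hat b|^2\Big\rangle+2(\rho\cosh\alpha-j_s\sinh\alpha).
\end{equation}
Extend $w$ to nearby $s$ by $(w^i)'=-\chi^i{}_jw^j$. This keeps $|w|$ constant, so
$(\log\bar A)'=H$. From \eqref{tan},
\begin{equation}\label{zw}
-2(\zeta\cdot w)'=\Big\langle2\Theta\,\zeta\cdot w+2\hat\chi(\zeta,w)
-\frac{4Q}A\,\hat b\cdot w\Big\rangle-2j\cdot w .
\end{equation}

The function $\cH(s,w(s))-\mu(s)$ has a minimum at the chosen point, so
$\mu'=d\cH/ds$ there. By \eqref{dH} and \eqref{crit},
\[
\mu'=\frac{h\bar A^{2p}}n\Big\{\big\langle Z-2(1-|w|^2)|\zeta|^2\big\rangle
-2\Theta'-2(\zeta\cdot w)'\Big\}.
\]
Insert \eqref{Th} and \eqref{zw}, and use \eqref{par}. The constants $n(n+1)$
cancel. The Maxwell terms inside $\langle\ \rangle$ combine into
\[
\frac{2Q^2|w|^2}{A^2}+2|\hat b|^2-\frac{4Q}A\,\hat b\cdot w
=2\Big|\hat b-\frac{Qw}A\Big|^2 .
\]
The remaining terms inside $\langle\ \rangle$ are
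\[
\Theta^2+2\Theta\,\zeta\cdot w+2(\zeta\cdot w)^2+|\hat\chi|^2+2\hat\chi(\zeta,w)
-\frac{n+1}n\,h^2=|\hat\chi+\zeta\otimes w|^2-\frac{h^2}n .
\]
Since $\tr(\hat\chi_\pm+\zeta\otimes w)=h$, this is the squared norm of a
trace-free tensor. We have obtained, for almost every $s$,
\begin{equation}\label{identity}
\begin{split}
\mu'=\frac{h\bar A^{2p}}n\Big\{&\Big\langle
\Big|\hat\chi+\zeta\otimes w-\frac hn\,G\Big|^2
+2\Big|\hat b-\frac{Qw}A\Big|^2\Big\rangle\\
&+2\big(\rho\cosh\alpha-j_s\sinh\alpha-j\cdot w\big)\Big\}.
\end{split}
\end{equation}
We have $\sinh^2\alpha+|w|^2<\cosh^2\alpha$ and $|j|\le\rho$. The matter term is
therefore non-negative, and it vanishes only if $\rho=0$. So $\mu$ is
non-decreasing on $[0,s_1)$.

It remains to show that \eqref{open} never fails. Suppose it first fails at $s_1$.
By \eqref{mu0}, monotonicity and continuity, $\cH(s_1,w)\ge M_0(A_0,Q)>0$ for
every $w$. Take $w$ of length $u$ along $\zeta$, or in any direction if $\zeta=0$.
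Then $h=n-(1-u)|\zeta|$, and
\[
\cH(s_1,w)\le2(1-u)\,|\zeta|\,\bar A^{2p}+\frac{2Q^2}{n-1}\,\bar A^{2p-2}.
\]
As $u\to1$ we have $\bar A^{2p}\sim(1-u)^{-p}$ with $p<1$, so the right-hand side
tends to zero. This is a contradiction. Hence \eqref{identity} holds on the whole
slice.

\subsection{Mass and angular momenta}

Let $v$ be a constant vector with $|v|<1$, and take $w=-A^{-1/n}v^i\partial_i$. By
(iii), as $s\to\infty$,
\[
|w|\to|v|,\qquad\Theta\to n,\qquad A^{2p}\,\zeta\cdot w\to\tfrac12\,v\cdot J .
\]
Therefore $\cH(s,w)\to(1-|v|^2)^{-p}(M-v\cdot J)$. Now $\mu\le\cH$, and $\mu$
starts from \eqref{mu0}. We conclude that
\begin{equation}\label{deficit}
0\le\int_0^\infty\mu'\,ds\ \le\ \Delta:=
\inf_{|v|<1}\frac{M-v\cdot J}{(1-|v|^2)^p}-M_0(A_0,Q).
\end{equation}
The statement $\Delta\ge0$ is the inequality \eqref{main}. Equality in
\eqref{main} implies $\Delta=0$.

\subsection{The case of equality}

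Suppose $\Delta=0$. Then $\mu$ is constant, equal to $M_*=M_0(A_0,Q)$.

We first show that the minimizer is unique and smooth for $s>0$. The inequality
$\cH\ge M_*$ says that $|h|\le W$, where
\begin{equation}\label{W}
W^2=n\Big[n+\frac{2Q^2}{(n-1)\bar A^2}-\frac{M_*}{\bar A^{2p}}\Big].
\end{equation}
The minimizers are the vectors with $h=W$. At fixed $A$, expand
$W^2=\sum_{l\ge0}c_lu^{2l}$ in $u=|w|$. Then
\[
c_0=\frac n{A^{2p}}\big[M_0(A,Q)-M_*\big],\qquad
c_1=\frac n{A^2}\Big[pM_*A^{2-2p}-\frac{2Q^2}{n-1}\Big],
\]
and $c_l>0$ for $l\ge2$ because $0<p<1$. At $A=A_0$ the bracket in $c_1$ equals
$(n+1)A_0^2/2-Q^2/n\ge0$. For $s>0$ we have $A>A_0\ge A_{\rm ext}$, so $c_0$ and
$c_1$ are positive as well. Differentiating $W^2$ twice and using the
Cauchy--Schwarz inequality gives
$W\partial_u^2W\ge\sum_l l(l-1)c_lu^{2l-2}$. Together with $c_1>0$, this shows
that $W$ has a positive definite Hessian as a function of $w$.

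The minimizer is thus the unique solution of $\zeta=\partial W/\partial w$. It
depends smoothly on $s$, and $w=\varphi\,\zeta$ with $\varphi$ smooth and
positive. By \eqref{identity}, for all $s>0$,
\begin{equation}\label{eq}
\rho=j=0,\qquad\hat\chi_\pm=\frac Wn\,G-\zeta\otimes w,\qquad
\hat b_\pm=\frac{Qw}A .
\end{equation}

We now integrate these equations. Let $d\sigma=\cosh\alpha\,ds$, and let a dot
denote $d/d\sigma$. Averaging \eqref{eq} and using \eqref{tan}, we get
\begin{equation}\label{ode}
\tfrac12\dot G=\frac Wn\,G-\zeta\otimes w,\qquad
(A\zeta)^{\displaystyle\cdot}=\frac{2Q^2}A\,w .
\end{equation}
The second equation is linear in $\zeta$. So $\zeta$ either vanishes identically,
or never vanishes and is proportional to a fixed covector $e$.

Consider the second case. Put $u=\tanh\lambda$, $S=\sinh\lambda$, $C=\cosh\lambda$
and $\Pi=|\zeta|$. Regard $W$ as a function of $L=\log\bar A=\log(AC)$. Then
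\[
\Pi=W_L\,SC,\qquad\Theta=W-u\Pi,\qquad\dot L=W+u(\dot\lambda-\Pi).
\]
Equations \eqref{ode} and \eqref{W} give, respectively,
\begin{align*}
\dot\Pi&=-\frac{n+1}n\,W\Pi+2u\Pi^2+\frac{2Q^2u}{A^2},\\
WW_{LL}+W_L^2&=\frac{2Q^2}{\bar A^2}-\frac{n+1}n\,WW_L .
\end{align*}
Differentiate $\Pi=W_LSC$ and substitute these two relations. All that remains is
\[
\big[W_{LL}S^2+W_L(C^2+S^2)\big](\dot\lambda-\Pi)=0 .
\]
The bracket equals $(1-u^2)\,\partial_u^2W>0$. Hence $\dot\lambda=\Pi$ and
$\dot L=W$. It follows that $\dot u/u=\Pi/(SC)=W_L=\dot W/W$, so
\begin{equation}
u=v\,W/n
\end{equation}
for a constant $v>0$.

Let $r^n$ be a constant multiple of $\bar A$, so that $\dot r/r=W/n$. Write
$\zeta/\Pi=Xe$. The first equation of \eqref{ode} gives
$\dot X/X=\dot r/r-u\dot\lambda$, so we may normalize $e$ to have $X=r/C$. The same
equation shows that $G-X^2e\otimes e$ scales as $r^2$. Therefore
\[
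G=r^2\big(G_0-u^2\,e\otimes e\big),
\]
where $G_0$ is a constant metric in which $e$ has unit length.

At infinity $W\to n$ and $u\to v$. The limit of $A^{-2/n}G$ is non-degenerate, so
$v<1$. Put $\Xi=(1-v^2)^{-1/2}$ and normalize $r$ by $\bar A=\Xi\,r^n$. Assumption
(iii) then gives $G_0-v^2e\otimes e=\delta$. Define $a=-ve$ and $f=r^2W^2/n^2$, so
that $1+|a|^2=\Xi^2$. By \eqref{W}, $f$ is the function in \eqref{sol} with
\[
m=\frac{M_*}{n\,\Xi^{2p}},\qquad q=\sqrt{\frac2{n(n-1)}}\,\frac Q\Xi .
\]
Moreover $d\sigma=dr/\sqrt f$. The fields $G$, $\zeta$ and $\hat b_\pm$ are now
exactly the fields $G$, $\zeta$ and $B$ of \eqref{slice}. If instead $\zeta\equiv0$,
then $w=0$, and \eqref{ode} gives the same conclusion with $a=0$.

Finally we embed the given data. In this solution let $\mathbf n_0$ be the future
unit normal to $t=$ const. Move a torus along the unit vector
$\cosh\alpha\,\partial_\sigma+\sinh\alpha\,\mathbf n_0$, where $\alpha(s)$ is the
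function belonging to the data. The resulting hypersurface has metric $ds^2+G$.
Its null normals are $e^{\pm\alpha}(\partial_\sigma\pm\mathbf n_0)$, so it has the
given $\chi_\pm$ and $b_\pm$. The boost is constant on each torus, so $\zeta$ and
$Q$ are unchanged. The only remaining component is $K_{ss}$, and this is fixed by
\eqref{rad} because $H>0$. This completes the proof of the theorem.

\section{Physical Consequences}

\subsection{Entropy and extremality}

The right-hand side of \eqref{main} increases strictly and without bound with
$A_0$ for $A_0\ge A_{\rm ext}$. So for any data satisfying (i)--(iii) there is a
black hole \eqref{sol} with the same $M$, $Q$ and $J$, and its entropy is at least
that of the apparent horizon of the data. The two entropies agree only if the data
are a slice of that black hole.

Putting $A_0=A_{\rm ext}$ in the right-hand side gives a bound that does not
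involve the area:
\begin{equation}
M\ge\max_{0\le v<1}\Big[v|J|+\frac{2n^2}{n-1}
\Big(\frac{2Q^2(1-v^2)}{n(n+1)}\Big)^{p}\Big]\qquad(Q\ne0).
\end{equation}
It is saturated only by slices of the extremal solutions. These are not
supersymmetric \cite{awad}, but they are the black holes of least mass at given
charge and angular momenta in the class considered here.

\subsection{Stability}

Consider an invariant space-time whose matter obeys the dominant energy condition
and whose boundary conditions conserve $M$, $J$ and $Q$. Let $\Sigma_1$ be a slice
satisfying (i)--(iii), with $\theta_+=0$ on its horizon. Let ${\cal N}$ be the
outgoing light front from that horizon. Let $\Sigma_2$ be a later invariant slice
that satisfies (i) and (iii) and reaches ${\cal N}$. We assume that the solution
is smooth in the region bounded by $\Sigma_1$, $\Sigma_2$, ${\cal N}$ and
infinity.

By Raychaudhuri's equation, ingoing fronts from $\Sigma_1$ or from infinity keep
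contracting, so $\theta_->0$ on $\Sigma_2$. The same equation gives $\theta_+\le0$
on ${\cal N}$. Thus $\Sigma_2$ has an outermost horizon, on or outside ${\cal N}$,
and satisfies (ii). Trace the outgoing front through this horizon into the past.
It has $\theta_+\ge0$ and cannot cross ${\cal N}$, so it meets $\Sigma_1$, where
$A\ge A_0(\Sigma_1)$. This proves the area law
$A_0(\Sigma_2)\ge A_0(\Sigma_1)$ in our setting. With \eqref{deficit} we obtain
\begin{equation}\label{lyap}
\int_{\Sigma_2}\mu'\,ds\le\Delta(\Sigma_2)\le\Delta(\Sigma_1),\qquad
M_0\big(A_0(\Sigma_2),Q\big)-M_0\big(A_0(\Sigma_1),Q\big)\le\Delta(\Sigma_1).
\end{equation}

By \eqref{identity}, the integral on the left is a weighted energy of the
gravitational field, the Maxwell field and the matter, measured relative to a
rotating brane. By Section 3.4 it vanishes only on slices of \eqref{sol}. The
estimate \eqref{lyap} says that if the initial deficit $\Delta$ is small, then this
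energy and the growth of the horizon remain small for as long as the solution is
smooth. This is Lyapunov stability in energy. It holds for the full nonlinear
equations in the symmetry class, at every charge and rotation.

\section{Final Remarks}

We have shown that the solutions of Lemos and Awad are the unique minimizers of
the mass, at fixed area, charge and angular momenta, among black hole initial data
with toroidal symmetry. Only the constraint equations were used, and this gives two
immediate extensions. In odd dimensions a Chern--Simons term for $F$ does not
change the stress tensor. Its source in Gauss's law vanishes because $F$ restricts
to $ds\wedge B$ on the slice, so the theorem holds for every Chern--Simons
coupling. In $d=4$ a magnetic charge $P$ can be removed by a duality rotation, and
the theorem holds with $Q^2$ replaced by $Q^2+P^2$.

Two questions are left open. The estimate \eqref{lyap} does not prove global
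existence, nor that $\Delta$ tends to zero at late times. Also, our proof uses the
toroidal symmetry throughout, and it says nothing about perturbations that break
it. Since \eqref{main} involves only quantities that make sense without symmetry,
it would be interesting to know whether the minimization over boosts can be
combined with a geometric flow to treat general data.

\end{document}
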